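\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\Large Which critical exponents allow a thermodynamic calculation of spin scaling functions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric equation $R=-\kappa/\phi$ constrains the function $Y(z)$ in the scaled potential $\phi=|t|^pY(h|t|^{-q})$. It is known to give the one-dimensional (1D) Ising function $\sqrt{1+z^2}$ if $p=q$, and to admit mean field theory. I determine for which exponents it has an even, stable, three times continuously differentiable solution for all $z$. At a zero-temperature critical point, it forces $p=q$, and so the 1D Ising function is the only solution. At a finite critical temperature, each critical isotherm exponent $\delta>1$ has a sharp threshold $q_c(\delta)$: solutions exist if and only if $q\le q_c(\delta)$. At the threshold the solution is unique, and analytic everywhere off the phase transition line. This gives a continuum of nonclassical equations of state that passes through mean field theory at $\delta=3$ and tends to $\sqrt{1+z^2}$ as $\delta\to\infty$. For $\delta\ge3$, I prove that $q_c<20/13$, which excludes the 3D Ising exponents.
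\end{abstract}

\noindent Keywords: Information geometry of thermodynamics; Thermodynamic curvature; Scaled equation of state; Critical exponents; Ising model; Mean field theory.
\\

\par
Ruppeiner proposed that scaling functions be calculated from a differential equation linking the thermodynamic curvature to the free energy \cite{Ruppeiner1991, Ruppeiner2018a}. A series about zero field starts the solution, but a physical scaling function must extend to arbitrarily large scaled fields. In this paper, I settle when it does. The answer restricts the critical exponents themselves, which until now have been inputs to the method.

\section{Introduction}

\par
I follow the notation of Ref. \cite{Ruppeiner2018a}. The potential per spin is $\phi(\beta,h)$, with $\beta=1/T$ and $h=-\beta H$, where $T$ is the temperature and $H$ the ordering field. Its scaled form is
\begin{equation}\phi=|t|^p\,Y(z),\qquad z=h|t|^{-q}.\label{scaled}\end{equation}
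The three reduced temperatures found there can be treated together with an index $\epsilon$:
\begin{equation}\begin{array}{lll}
1)\ t=e^{-J\beta}, & \epsilon=0, & T_C=0,\\
2)\ t=\beta^{-1}, & \epsilon=-1, & T_C=0,\\
3)\ t=\beta_C-\beta, & \epsilon=1, & T_C=1/\beta_C>0,
\end{array}\label{three}\end{equation}
with $J>0$. In each case $c\equiv d\ln|t|/d\beta$ is a constant multiple of $t^{-\epsilon}$. In case 3), $Y$ has one branch for each sign of $t$.

\par
Throughout, I assume
\begin{equation}p,q>\max(0,\epsilon),\qquad p<2q.\label{range}\end{equation}
The last inequality says that the zero-field magnetization fluctuations $\phi_{,hh}$ diverge at the critical point. (Commas denote partial derivatives.) I abbreviate
\begin{equation}b=p-q,\quad \gamma=2q-p,\quad P=p(p-\epsilon),\quad Q=q(q-\epsilon).\end{equation}
Then $\gamma$, $P$, and $Q$ are positive, and $|b|<q$. In case 3) with $b>0$, $b$ is the order parameter exponent, and $\delta=q/b>1$ is the critical isotherm exponent.

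\section{Two exact solutions}

\par
The 1D ferromagnetic Ising model belongs to case 1), with $p=q$. Its scaling function is \cite{Nelson1975}
\begin{equation}Y(z)=\sqrt{1+z^2}.\label{ising}\end{equation}
Mean field theory belongs to case 3), with $(p,q)=(2,3/2)$. In terms of $u=\phi_{,h}$, and with a suitable multiple of $t^2$ included in $\phi$, it reads
\begin{equation}h=tu+u^3,\qquad \phi=\tfrac{1}{12}(t+3u^2)^2.\label{mft}\end{equation}
Both satisfy the geometric equation below \cite{Ruppeiner1991, Ruppeiner2018a}. I will show that one family of analytic solutions joins these two scaling functions.

\section{Information geometry of thermodynamics}

\par
Take coordinates $(x^1,x^2)=(\beta,h)$. The thermodynamic metric is the Hessian of $\phi$, with determinant $g=\phi_{,11}\phi_{,22}-\phi_{,12}^2$. The geometric equation is \cite{Ruppeiner1991, Ruppeiner1995}
\begin{equation}R\equiv\frac{1}{2g^2}\left|\begin{array}{ccc}\phi_{,11}&\phi_{,12}&\phi_{,22}\\ \phi_{,111}&\phi_{,112}&\phi_{,122}\\ \phi_{,112}&\phi_{,122}&\phi_{,222}\end{array}\right|=-\frac{\kappa}{\phi},\label{GE}\end{equation}
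with $\kappa$ constant. It was conjectured in Ref. \cite{Ruppeiner2018a} to be exact near the critical point.

\par
That paper obtained Eq. (\ref{ising}) by assuming $p=q$, with $Y$ even and analytic at $z=0$. Sahay and Sanwari \cite{Sahay2020} applied the method to spin one chains. For $T_C>0$ and nonclassical exponents, Ruppeiner \cite{Ruppeiner1991} constructed solutions in two sections. As reviewed in Ref. \cite{Ruppeiner2016}, the solution with $(b,\delta)=(0.35,4.45)$ fits fluid data very well, but the equation of state has a discontinuity in slope where the sections meet. Singularities at finite $z$ also appeared in numerical solutions of a related equation for black holes \cite{Ruppeiner2018b}. I know of no earlier criterion for when a singularity is unavoidable, and of no earlier nonclassical solution that is analytic from one side of the coexistence curve around to the other.

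\par
Call $Y$ a {\it regular solution} if it is even and of class $C^3$ on the whole real line, and if, for $t>0$, Eq. (\ref{scaled}) has a positive definite Hessian and satisfies Eq. (\ref{GE}) for some $\kappa$. This asks only for spin reversal symmetry, thermodynamic stability, and continuity of the derivatives in Eq. (\ref{GE}). I identify $Y(z)$ with $n_1Y(n_2z)$ for all positive constants $n_1$ and $n_2$. Table \ref{tab:table1} gives the classification proved below.

\begin{table}[h!]
\caption{Regular solutions for all exponents obeying Eq. (\ref{range}).}
\label{tab:table1}
\centering
\begin{tabular}{lll}\\
\hline\hline
Critical point & Exponents & Regular solutions\\
\hline
any & $p<q$ & none\\
any & $p=q$ & only $\sqrt{1+z^2}$\\
$T_C=0$ & $p>q$ & none\\
$T_C>0$ & $p>q$, $q>q_c(\delta)$ & none\\
$T_C>0$ & $p>q$, $q=q_c(\delta)$ & exactly one, analytic\\
$T_C>0$ & $p>q$, $q<q_c(\delta)$ & a continuum\\
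\hline\hline
\end{tabular}
\end{table}

\section{Results}

\noindent{\bf Result 1.} {\it If $p=q$, the only regular solution is Eq. (\ref{ising}). There is none if $p<q$, and none if $p>q$ and $T_C=0$.}

\medskip
\noindent{\bf Result 2.} {\it Let $T_C>0$ and $p=q(1+1/\delta)$. For every $\delta>1$ there is a number $q_c(\delta)>1$ with the following properties.

a) If $q>q_c$, there is no regular solution.

b) If $q=q_c$, there is exactly one. Its potential extends to a real analytic solution of Eq. (\ref{GE}), with positive definite Hessian, on the $(t,h)$ plane cut along $\{t\le0,\,h=0\}$. On the cut, for $t<0$, the spontaneous magnetization and the susceptibility are finite and nonzero.

c) If $1<q<q_c$, there is a one-parameter family of distinct regular solutions. They extend as in b), with $C^3$ in place of analytic.}

\medskip
\noindent{\bf Result 3.} {\it $q_c(3)=3/2$, where the solution is Eq. (\ref{mft}), and $q_c(\delta)<20/13$ for all $\delta\ge3$. As $\delta\to\infty$, $q_c\to3/2$, and the threshold solution with $Y(0)=Y''(0)=1$ tends to Eq. (\ref{ising}) uniformly on bounded intervals.}

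\medskip
The method is to reduce Eq. (\ref{GE}) to a first-order equation whose solution must cross a singular curve, and can do so at only one point. The same difficulty arises at the sonic point of self-similar gas flows. I borrow the general strategy of shooting from that subject; see Guo, Had\v{z}i\'c, and Jang \cite{Guo2021}.

\subsection{Reduction to first order}

\par
Define
\begin{equation}U=qzY''-bY',\qquad \Delta=(PY-QzY')Y''-b^2Y'^2.\end{equation}
For either sign of $t$, differentiation gives
\begin{equation}\begin{aligned}
&\phi_{,11}=c^2|t|^p\left[PY-(Q+2qb)zY'+q^2z^2Y''\right],\\
&\phi_{,12}=-c|t|^{p-q}U,\qquad \phi_{,22}=|t|^{p-2q}Y'',\qquad g=c^2|t|^{2b}\Delta.
\end{aligned}\label{metric}\end{equation}
The operator $c^{-1}\partial_\beta+qh\partial_h$ annihilates $z$. It therefore multiplies $\phi_{,11}$, $\phi_{,12}$, and $\phi_{,22}$ by $p-2\epsilon$, $p-q-\epsilon$, and $p-2q$, respectively. Row operations then replace the second row in Eq. (\ref{GE}) with $c(q-\epsilon)(\phi_{,11},0,-\phi_{,22})$, and the determinant becomes $c(q-\epsilon)(2g\phi_{,122}-\phi_{,12}g_{,2})$. Hence
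\begin{equation}R=-\frac{q-\epsilon}{|t|^p\sqrt{\Delta}}\left(\frac{U}{\sqrt\Delta}\right)'.\end{equation}

\par
A regular solution has $Y(0)>0$ and $Y''>0$, by stability. So $Y$ and $Y'$ are positive for $z>0$. At $z=0$ we have $U=0$, $U'=\gamma Y''$, and $\Delta=PYY''$. This fixes $\kappa=\gamma(q-\epsilon)/P$, just as the series method does \cite{Ruppeiner1991, Ruppeiner2018a}. Eq. (\ref{GE}) is now
\begin{equation}\left(\frac{U}{\sqrt\Delta}\right)'=\frac{\gamma\sqrt\Delta}{PY}.\label{ode}\end{equation}
In particular, $U>0$ for $z>0$. The quantity $w=U^2/\Delta=\phi_{,12}^2/g$ increases from zero according to
\begin{equation}w'=\frac{2\gamma U}{PY}.\label{wprime}\end{equation}
Wherever $U\ne0$, Eqs. (\ref{ode}) and (\ref{wprime}) are equivalent.

\par
For $b\ne0$ and $z>0$, put
\begin{equation}\delta=\frac qb,\quad \mu=\delta-1,\quad \lambda=\frac{q-\epsilon}{b},\quad x=\delta\,\frac{zY''}{Y'},\quad S=\frac{PY}{qb\,zY'}.\label{vars}\end{equation}
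All five have the sign of $b$, and $(w,x)\to(0,\delta)$ as $z\to0$. Since $U=bY'(x-1)$ and $\Delta=b^2Y'^2[x(S-\lambda)-1]$,
\begin{equation}S=\lambda+\frac1x+\frac{(x-1)^2}{wx}.\label{S}\end{equation}
The definition of $S$, and Eq. (\ref{wprime}), give
\begin{equation}\delta zS'=(1+\delta)(1+\lambda)-(x+\delta)S,\qquad \delta zw'=\frac{2\mu(x-1)}{S}.\label{system}\end{equation}
Write $M=\lambda x$, and
\begin{equation}\begin{aligned}
&A=x^2-1-w,\qquad E=(x-1)^2+w(1+M),\\
&G=(x+\delta)(x-1)+w(M-\delta).
\end{aligned}\end{equation}
Then $S=E/(wx)$, and the first of Eqs. (\ref{system}) reads $\delta zS'=-(x-1)G/(wx)$. Dividing by the second gives $dS/dw=-EG/(2\mu w^2x^2)$. Also, Eq. (\ref{S}) has $S_{,x}=A/(wx^2)$ and $S_{,w}=-(x-1)^2/(w^2x)$. We arrive at
\begin{equation}2\mu wA\,\frac{dx}{dw}=F,\qquad F\equiv2\mu x(x-1)^2-EG.\label{main}\end{equation}

\par
$F$ is quadratic in $w$, with
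\begin{equation}F_{,w}=(\delta-M)E-(1+M)G,\qquad F_{,ww}=2(1+M)(\delta-M).\label{Fw}\end{equation}
In terms of $\theta=w/(x^2-1)$, expansion gives $F=-(x-1)^2(x+1)K$, where
\begin{equation}\begin{aligned}
&K=(1-\theta)^2K_0+\theta(1-\theta)K_1+\theta^2K_2,\qquad K_0=x-\delta,\\
&K_1=x(2+2M-\mu)+\mu M,\qquad K_2=x\left[M(M+2+\lambda)-\mu(M+2)\right].
\end{aligned}\label{K}\end{equation}
Eq. (\ref{main}) is singular on the parabola $A=0$, where $\theta=1$ and $K=K_2$.

\subsection{Proof of Result 1}

\par
Let $b=0$. Then $w=q^2z^2Y''/[P(Y-zY')]$, and Eq. (\ref{wprime}) becomes $w'/w=2/z-2Y'/Y$. So $w\propto z^2/Y^2$, that is, $Y''=C(z/Y)'$ with a constant $C>0$. Two integrations give $Y^2=Y(0)^2+Cz^2$. This function has $\Delta>0$ and satisfies Eq. (\ref{ode}).

\par
For $b\ne0$, I claim that {\it every regular solution meets the parabola at a finite $z$, at a point where $K_2=0$.} It starts with $A=\delta^2-1>0$. Suppose that $A>0$ for all $z$. By Eq. (\ref{system}),
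\begin{equation}z|S|'=\frac{P}{q|b|}-\left(1+\left|\frac x\delta\right|\right)|S|,\qquad zw'=2\left|\frac{\mu(x-1)}{\delta S}\right|.\end{equation}
For $z\ge1$, the first equation bounds $|S|$ from above, and $|x-1|\ge\sqrt{1+w(1)}-1>0$. The second equation then gives $w\to\infty$, and so $|x|\to\infty$. But $|S|>|\lambda|>0$ by Eq. (\ref{S}). Thus $z|S|'\to-\infty$, which is impossible for a positive function. So $A$ vanishes somewhere. There $|x|>1$ and $dx/dw$ is finite, so Eq. (\ref{main}) requires $K_2=0$. This proves the claim.

\par
At such a point, $M>|\lambda|$. If $b<0$, then $\mu<0$, and the bracket in $K_2$ is positive. If $b>0$ and $\epsilon\le0$, then $M>\lambda\ge\delta>\mu$, and the bracket is again positive. This proves Result 1.

\subsection{The crossing point}

\par
From here on, fix $\delta>1$ and study Eq. (\ref{main}) for all $\lambda>0$. Case 3) corresponds to $0<\lambda<\delta$, with
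\begin{equation}b=\frac1{\delta-\lambda},\qquad q=\frac{\delta}{\delta-\lambda}.\label{qlambda}\end{equation}
Solutions of Eq. (\ref{main}) are orbits of the polynomial system
\begin{equation}\frac{dw}{d\tau}=2\mu wA,\qquad \frac{dx}{d\tau}=F.\label{flow}\end{equation}
I use two standard facts about analytic planar systems \cite{Coddington1955, Hille1976}. First, the orbits leaving a hyperbolic saddle form an analytic curve, which depends continuously on parameters, together with its tangent. Second, at a stable node with distinct eigenvalues, exactly two orbits arrive tangent to the {\it fast} eigenvector, the one with the more negative eigenvalue. These form an analytic curve through the node. All other arriving orbits are tangent to the {\it slow} eigenvector.

\par
Since $F(0,x)=(x-1)^2(x+1)(\delta-x)$, the point $(0,\delta)$ is a saddle, with eigenvalues $2\mu^2(\delta+1)$ and $-\mu^2(\delta+1)$. One orbit leaves it into $w>0$, with slope
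\begin{equation}\left.\frac{dx}{dw}\right|_{0}=-\frac{\delta\,[\lambda(3\delta-1)+3-\delta]}{3(\delta^2-1)}=-\lambda+\frac{(\delta+\lambda)(\delta-3)}{3(\delta^2-1)}.\label{slope}\end{equation}
Let $\Gamma$ be this orbit for as long as it stays in $\Omega=\{w>0,\,x>1,\,A>0\}$. Every regular solution begins along $\Gamma$.

\par
For $x>0$, $K_2$ has the sign of $M-M_*$, where $M_*$ is the positive root of
\begin{equation}M_*+\frac{\lambda M_*}{2+M_*}=\mu.\label{Mstar}\end{equation}
$M_*$ decreases strictly with $\lambda$. Put $x_*=M_*/\lambda$ and $w_*=x_*^2-1$. If $x_*>1$, then $(w_*,x_*)$ is the only equilibrium on the parabola with $x>1$. Otherwise there is none. For the rest of this subsection let $x_*>1$. Then $\lambda<M_*$, and so
\begin{equation}M_*<\mu<2M_*.\label{ineq}\end{equation}

\par
On the parabola, $F_{,w}=(x-1)(K_1-2K_2)$. This is positive for $1<x\le x_*$. Indeed, $K_1-2K_2$ increases with $\mu$ at fixed $x$ and $\lambda$. If we lower $\mu$ to $M+\lambda M/(2+M)$, which is less than $2M$, we get $K_2=0$ and $K_1>0$. It follows that
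\begin{equation}F>0\quad\mbox{in}\quad \Omega'=\{w>0,\ 0\le x\le x_*,\ A<0\}.\label{positive}\end{equation}
For $x\le1$ this holds because $G<0$. For $1<x\le x_*$, it holds because $F$ is convex in $w$, with $F\ge0$ and $F_{,w}>0$ on the parabola.

\par
The Jacobian matrix at $(w_*,x_*)$ is
\begin{equation}\begin{pmatrix}-2\mu w_*&4\mu w_*x_*\\ F_{,w}&F_{,x}\end{pmatrix}.\end{equation}
The derivative of $F$ along the parabola, $F_{,x}+2x_*F_{,w}$, is negative there. So the determinant is positive and the trace is negative. Both off-diagonal entries are positive. Hence the point is a stable node with distinct eigenvalues. Its fast direction has negative slope, and its slow direction has positive slope.

\subsection{The threshold}

\par
Consider three disjoint classes of $\lambda$:
\begin{itemize}
\item[I.] $F<0$ on $\Gamma$, and $\Gamma$ ends at a point of the parabola with $F<0$.
\item[II.] $F>0$ somewhere on $\Gamma$.
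\item[III.] $F<0$ on $\Gamma$, and $\Gamma$ ends at the node, necessarily in the fast direction.
\end{itemize}

\noindent{\it These classes are exhaustive.} If $F\le0$ on $\Gamma$, then $x$ does not increase, and $\Gamma$ ends at a point of the parabola with $F\le0$. Suppose that $F$ vanished before the end. It would have a maximum along $\Gamma$ there, with $dx/dw=d^2x/dw^2=0$, and so $F_{,w}=0$ and $F_{,ww}\le0$. But $F=0$ implies $G>0$. By Eq. (\ref{Fw}), $F_{,w}=0$ then implies $M<\delta$, and $F_{,ww}>0$, a contradiction.

\medskip
\noindent{\it Class III is not empty.} In classes I and III, $x$ decreases from $\delta$ to a value at least $x_*$. So $\lambda\delta>M_*>\mu-\lambda$. This has two consequences: all $\lambda\le\mu/(\delta+1)$ are in class II, and the slope in Eq. (\ref{slope}) is strictly negative in class I. A class I orbit also crosses the parabola transversally, since there $dA/d\tau=2xF<0$. By continuous dependence, class I is open. So is class II. Finally, let $\lambda\ge\delta$. Then $F$ starts negative, and it cannot rise to zero, because $F_{,w}<0$ throughout $\Omega$. There is no node, so $\lambda$ is in class I. Two disjoint nonempty open sets cannot cover $(0,\infty)$.

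\medskip
\noindent{\it Class III has only one member.} Along a class III orbit, $\theta$ increases from 0 to 1, while $\sigma\equiv M-M_*$ decreases from $\lambda\delta-M_*$ to 0. In these coordinates the node does not move with $\lambda$. Eq. (\ref{main}) becomes
\begin{equation}-\frac{d\theta}{d\sigma}=2\theta\left[\frac{\mu(1-\theta)}{(M-\lambda)K}+\frac{M}{M^2-\lambda^2}\right],\label{compare}\end{equation}
with $K>0$ on the orbit, and
\begin{equation}K_2=\sigma L,\qquad L=x(M+M_*+2-\mu)+M.\end{equation}
Increase $\lambda$ at fixed $\sigma\ge0$ and $\theta$, keeping $x_*>1$. Then $M_*$, $M$, $x$, and $M-\lambda$ decrease, and $M/(M^2-\lambda^2)$ increases. By Eq. (\ref{ineq}), $K_1$ and $L$ are positive and decrease. $K_0$ decreases too. So the right side of Eq. (\ref{compare}) strictly increases, as long as $K>0$.

\par
Suppose that $\lambda_1<\lambda_2$ are both in class III, with orbits $\sigma_1(\theta)$ and $\sigma_2(\theta)$. We have $\sigma_2(0)>\sigma_1(0)$. At a first meeting with $\theta<1$, Eq. (\ref{compare}) would give $d\sigma_2/d\theta>d\sigma_1/d\theta$, which is impossible. Hence $\sigma_2>\sigma_1$ for all $\theta<1$. On the other hand, each orbit arrives with a finite slope $d\sigma/d\theta=-\ell<0$. The limit of Eq. (\ref{compare}) at the node is
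\begin{equation}\frac12=\frac{\mu\ell}{(M_*-\lambda)(K_1+\ell L)}+\frac{\ell M_*}{M_*^2-\lambda^2},\end{equation}
with $K_1$ and $L$ taken at $\sigma=0$. The right side strictly increases with both $\ell$ and $\lambda$. So $\ell_2<\ell_1$, and $\sigma_2<\sigma_1$ near $\theta=1$, a contradiction.

\par
Call the single member $\lambda_c$. By connectedness, class II is $(0,\lambda_c)$ and class I is $(\lambda_c,\infty)$. Since $\lambda_c<\delta$, we may define
\begin{equation}q_c(\delta)=\frac{\delta}{\delta-\lambda_c}.\end{equation}
A class I orbit meets the parabola where $K_2\ne0$, which no regular solution can do. This proves Result 2a).

\medskip
\noindent{\it Class II orbits end at the node in the slow direction.} I first show that $F$ stays positive once it becomes positive. Otherwise $F>0$ on an arc of $\Gamma$ between two zeros $(w_a,x_a)$ and $(w_b,x_b)$, the first of which may be the saddle. Then $x_b>x_a$, and $F_{,w}\le0$ at the second zero. On the line $w=v(x-1)$ through the first zero,
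\begin{equation}-\frac{F}{x(x-1)^2}=(1+\lambda v)^2x-\frac{\delta(v-1)^2}{x}+\mbox{constant},\end{equation}
which increases with $x$. So $F<0$ on this line for $x>x_a$. The arc starts on the side of larger $w$, either horizontally or because $v=0$, and it cannot touch the line again. Thus $F(w,x_b)<0$ for some $0\le w<w_b$. If $\lambda x_b<\delta$, this contradicts the convexity of $F$ in $w$. If $\lambda x_b\ge\delta$, it contradicts $F_{,w}<0$.

\par
So a class II orbit cannot leave $\Omega$, since that takes $F<0$ on the parabola. It is bounded, since Eq. (\ref{K}) gives $F<0$ in $\Omega$ when $x$ and $M$ both exceed $\delta$. As $w$ is monotone, the limit set of the orbit is a single point of the parabola, and hence the node. The orbit arrives with $x$ increasing, so in the slow direction.

\subsection{The equation of state}

\par
I now continue $\Gamma$ past the node. For $\lambda=\lambda_c$, a $C^1$ continuation must be tangent to the fast direction. It is therefore unique and analytic, and it enters $\Omega'$.

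\par
For $\lambda<\lambda_c$, pick any $w_0>w_*$. The flow in Eq. (\ref{flow}) cannot leave the compact region $\{x\ge x_*,\,A\le0,\,w\le w_0\}$, because $F>0$ on its lower edge, $F<0$ on its parabolic edge, and $w$ decreases. The orbit through $(w_0,x_*)$ thus tends to the node from within this region, and so in the slow direction. It continues $\Gamma$ as a $C^1$ graph $x(w)$, which enters $\Omega'$ at $w_0$. Different $w_0$ give different graphs. These represent distinct solutions, since $w$ and $x$ are unaffected by $n_1$ and $n_2$.

\par
In $\Omega'$, Eq. (\ref{positive}) gives $dx/dw<0$, so the graph stays in $\Omega'$ until $x=0$. As $w\to\infty$, the slope field tends uniformly to $-(1+M)(\delta-M)/(2\mu)$, which is less than $-1/(2\mu)$. So the graph crosses $x=1$ at some $w_1$, and reaches $x=0$ at some finite $w_2$. By Eq. (\ref{main}), the slopes there are
\begin{equation}\left.\frac{dx}{dw}\right|_{w_1}=-\frac{(1+\lambda)(\delta-\lambda)}{2\mu},\qquad \left.\frac{dx}{dw}\right|_{w_2}=-\frac{\delta(1+w_2)}{2\mu w_2}.\label{ends}\end{equation}

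\par
Define $z$ and $Y$ by the quadratures
\begin{equation}\frac{d\ln z}{dw}=\frac{\delta E}{2\mu wx(x-1)},\qquad \frac{d\ln Y}{dw}=\frac{(1+\delta)(1+\lambda)}{2\mu(x-1)}.\label{quad}\end{equation}
By Eqs. (\ref{vars}) and (\ref{system}), any regular solution following the graph obeys these equations, and the two integration constants amount to $n_1$ and $n_2$. By Eqs. (\ref{qlambda}) and (\ref{ends}), the first integrand has simple poles at $0$, $w_1$, and $w_2$, with residues $1/2$, $-q$, and $1$. The second has only a simple pole at $w_1$, with residue $-p$. Hence
\begin{equation}z=\frac{\sqrt w\,(w_2-w)f_1(w)}{|w_1-w|^{q}},\qquad Y=\frac{f_2(w)}{|w_1-w|^{p}},\end{equation}
with $f_1$ and $f_2$ positive on $[0,w_2]$, and analytic wherever $x(w)$ is. With $w=s^2$, this is a parametric equation of state of Schofield's type \cite{Schofield1969}:
\begin{equation}t=r(w_1-s^2),\quad h=r^qs\,(w_2-s^2)f_1(s^2),\quad \phi=r^pf_2(s^2).\label{param}\end{equation}
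As $w$ runs over $(0,w_2)$, $t|h|^{-1/q}$ decreases from $+\infty$ to $-\infty$ with nonzero derivative, and $dz/ds\ne0$ at $s=0$. So $r>0$ and $|s|<\sqrt{w_2}$ are coordinates on the cut plane. The potential is analytic there, except possibly at $w=w_*$ when $\lambda<\lambda_c$.

\par
It remains to check that this is a stable solution. Let $h>0$ and $t\ne0$. Eq. (\ref{quad}) gives $PY/(qb\,zY')=E/(wx)$, and the second of Eqs. (\ref{system}). Eq. (\ref{main}) then gives the first. Comparison with the derivative of $PY/(qb\,zY')$ shows that $\delta zY''/Y'=x$. Therefore $Y$ is $C^3$, $Y''>0$, and $\Delta=U^2/w>0$. Eq. (\ref{wprime}) holds with $U\ne0$, and so Eq. (\ref{GE}) holds.

\par
At $t=0$, both $\phi_{,22}=x\phi_{,2}/(\delta h)$ and $\phi_{,12}=b\phi_{,2}(x-1)/t$ have nonzero limits, so $g=\phi_{,12}^2/w>0$. At $s=0$, we have $Y(0)>0$ and $Y''(0)>0$, so again $g>0$. Eq. (\ref{GE}) extends to both lines by continuity, and to $h<0$ by symmetry. At $w_2$, both $z$ and $x$ have simple zeros, while $dY/dw\ne0$. So $Y'$ and $Y''$ have finite positive limits on the coexistence curve. This proves Results 2b) and 2c).

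\subsection{Location of the threshold}

\par
On the straight line $x=\delta-\lambda w$, expansion gives
\begin{equation}F+2\mu\lambda wA=(\delta+\lambda)\,w\left[(\delta-2)x+w-2\delta+3\right].\label{line}\end{equation}
Define $a\in(0,1)$ and $\lambda_0$ by
\begin{equation}\delta=\frac{1+a^2}{1-a},\qquad \lambda_0=\frac{2a}{(1-a)(2+a)}.\end{equation}
For $\lambda=\lambda_0$, the line meets the parabola at $x=1+a$, and the bracket in Eq. (\ref{line}) vanishes there. This point is thus the node. Along the chord from the saddle to the node, the bracket varies linearly from $(\delta-1)(\delta-3)$ to zero.

\par
For $\delta=3$, we have $\lambda_0=1$, and the chord is itself an orbit of class III. So $q_c(3)=3/2$. Eq. (\ref{mft}) has $w=6u^2/(t+3u^2)$ and $x=3-w$, so it is the threshold solution.

\par
Let $\delta>3$ and $\lambda=\lambda_0$. By Eq. (\ref{slope}), $\Gamma$ starts above the chord. By Eq. (\ref{line}), orbits cross the chord only upward, so $\Gamma$ stays above it. If $\Gamma$ ended at the node, it would arrive with slope at most $-\lambda$. But the two possible arrival slopes are the roots of
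\begin{equation}\Pi(k)=F_{,w}+kF_{,x}-2\mu w_*k\,(2x_*k-1),\end{equation}
a concave quadratic with $\Pi(0)>0$. The value $\Pi(-\lambda)$ is the derivative of Eq. (\ref{line}) with respect to $w$ along the chord, at the node, and this is negative. So both roots exceed $-\lambda$. Hence $\lambda_0$ is in class I, and
\begin{equation}1-\frac1{q_c}=\frac{\lambda_c}{\delta}<\frac{2a}{(2+a)(1+a^2)}<\frac7{20}.\label{bound}\end{equation}
The last inequality holds because, with $y=a-3/4$,
\begin{equation}7(2+a)(1+a^2)-40a=\tfrac5{64}-\tfrac3{16}y+\left(7a+\tfrac{49}2\right)y^2>0.\end{equation}
Thus $q_c<20/13$.

\par
Now let $\delta\to\infty$. Then $a\to1$, and Eq. (\ref{bound}) gives $\limsup\lambda_c/\delta\le1/3$. Suppose that $\lambda/\delta\to\Lambda>0$, and put $n=x/\delta$. After rescaling $\tau$ by $\delta^3$, the coefficients of Eq. (\ref{flow}) converge to those of
\begin{equation}\frac{dw}{d\tau}=2wn^2,\qquad \frac{dn}{d\tau}=2n^3-n^2(n+\Lambda w)(n+1+\Lambda w).\end{equation}
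The orbit leaving the saddle $(0,1)$ is $n=1-\Lambda w$. So $\Gamma$ converges to this line, with its tangent, on compact subsets of $0\le w<1/\Lambda$.

\par
Take $\lambda=\Lambda\delta$ with $\Lambda<1/3$. By Eq. (\ref{Mstar}), $w_*\to(1-2\Lambda)/\Lambda^2>1/\Lambda$. Suppose that $\lambda\ge\lambda_c$ for arbitrarily large $\delta$. Then $x$ decreases on $\Gamma$, it stays above $x_*$, and $\Gamma$ extends at least to $w_*$. Since $K_1\ge\mu M$ and $K_2\ge0$ on $\Gamma$,
\begin{equation}-\frac{dx}{dw}=\frac{K}{2\mu\theta(1-\theta)(x+1)}\ge\frac\lambda4-\frac{\delta x}{2\mu w}.\end{equation}
Fix $0<\zeta<\Lambda/8$. The orbit reaches $x=\zeta\delta$ at $w=(1-\zeta)/\Lambda+o(1)$, and from there on $-dx/dw\ge\lambda/8$. So it ends at $w\le(1+7\zeta)/\Lambda+o(1)$. For small $\zeta$ this is less than $w_*$, a contradiction. Hence $\lambda_c/\delta\to1/3$, and $q_c\to3/2$.

\par
On the limiting line, Eq. (\ref{quad}) integrates to $z^2=\Lambda w/(1-\Lambda w)$ and $Y^2=1/(1-\Lambda w)$, with the stated normalization. So $Y\to\sqrt{1+z^2}$, which completes the proof of Result 3.

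\par
The bound has a direct application. For the 3D Ising model, the conformal bootstrap gives scaling dimensions $\Delta_\sigma=0.5181489(10)$ and $\Delta_\varepsilon=1.412625(10)$ \cite{Kos2016}. These correspond to
\begin{equation}\delta=\frac{3-\Delta_\sigma}{\Delta_\sigma}\approx4.790,\qquad q=\frac{3-\Delta_\sigma}{3-\Delta_\varepsilon}\approx1.5635,\end{equation}
while $20/13<1.539$. The fluid exponents of Ref. \cite{Ruppeiner2016} give $q=1.5575$, also above the bound. Neither pair has a regular solution. The loss of smoothness found by Ruppeiner \cite{Ruppeiner1991, Ruppeiner2016} therefore cannot be removed by any choice of $\kappa$ or of the integration constants of an even solution. Given the bootstrap exponents, and the usual hypothesis of a smooth and stable scaling function \cite{Griffiths1967}, Eq. (\ref{GE}) is not exact for the 3D Ising model.

\section{Conclusion}

\par
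I have classified the exponents in the range of Eq. (\ref{range}) for which the geometric equation yields a smooth, stable, symmetric scaling function. At zero temperature, the equation predicts both the equality $p=q$ and the 1D Ising function. At finite temperature, it has a unique solution with $p>q$ precisely on the curve $q=q_c(\delta)$. Along this curve, the equation of state has one analytic section and no fit parameters. The 3D Ising exponents lie beyond the curve.

\par
I have not found $q_c(\delta)$ in closed form, nor decided whether special solutions below the threshold are also analytic. It is open whether the new threshold solutions are realized by microscopic models.

\end{document}
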